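# Stability of Quantum Griffiths Phases against RKKY Interactions in Finite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare, overdamped magnetic droplets can produce non-Fermi liquid behavior in disordered metals through a distribution $P(\Delta)\sim\Delta^{\alpha-1}$ of relaxation rates. Extended dynamical mean field theory predicts that arbitrarily weak RKKY interactions freeze the largest droplets whenever $\alpha<2$. We test this prediction for Landau-damped $O(N)$ droplets at $N=\infty$, with no further approximation. We prove that, in every finite dimension, the Griffiths phase survives weak random-sign RKKY interactions for all $\alpha>1$. The frozen moment then vanishes exactly, even when the average local susceptibility is sub-Ohmic. For interactions decaying as $1/r^{a}$ with $a>d$, the phase survives for $\alpha>d/a$, and we show that this threshold is sharp for unfrustrated couplings.

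## I. Introduction

Quantum Griffiths phases were proposed as a source of non-Fermi liquid behavior in Kondo alloys by Castro Neto, Castilla, and Jones (1998). It soon became clear that the metallic host threatens the mechanism. Ohmic damping stops large Ising droplets from tunneling (Millis *et al.*, 2002). Droplets with a continuous symmetry escape this fate, but only marginally (Vojta and Schmalian, 2005), and any sub-Ohmic damping would freeze them too.

Dobrosavljević and Miranda (2005) argued that the droplets supply such damping themselves, through the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction. In their extended dynamical mean field theory (EDMFT), a "cluster glass" replaces the Griffiths phase once the Griffiths exponent $\alpha$ falls below 2. This picture was developed by Case and Dobrosavljević (2007) and adopted in later reviews (Vojta, 2006, 2010). Miranda and Dobrosavljević (2005) expected it to hold above some lower critical dimension. They listed as open problems the value of that dimension and a rigorous demonstration that a dissipative Griffiths phase with continuous symmetry can be stable.

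Later work in finite dimensions has, to our knowledge, left these questions open. The damped large-$N$ model has been studied with short-ranged couplings, by strong disorder renormalization (Hoyos *et al.*, 2007; Vojta *et al.*, 2009) and numerically (Del Maestro *et al.*, 2008; Patel *et al.*, 2024). Rigorous stability results are available for short-ranged, undamped Ising models (Campanino *et al.*, 1991; Klein, 1994). Closest to our conclusions is the renormalization group finding that the critical dynamical exponent of the undamped random Ising ferromagnet with $1/r^a$ couplings is $z=a$ (Juhász *et al.*, 2014; Kovács *et al.*, 2016). Since $\alpha=d/z$, this anticipates the threshold $d/a$ found below.

Here we treat the damped large-$N$ model with RKKY couplings in finite dimensions. We show that the weak-coupling instability predicted for $1<\alpha<2$ is absent in all of them. The derivation must cope with couplings that are not absolutely summable, with arbitrarily slow droplets, and with Lagrange multipliers that depend on the whole sample.

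The paper is organized as follows. Section II defines the model and recalls the mean field argument. Section III states the results. Stability is proved in Section IV and freezing in Section V. Section VI collects conclusions and open problems.

## II. General predictions of droplet theory and their limitations

### A. Interacting droplets in the large-$N$ limit

We place an $N$-component rotor on each site of a cube $V\subset\mathbb Z^d$ of the form $\{0,\dots,2^k-1\}^d$. Distances are measured in the maximum norm. At $T=0$ and $N=\infty$, with the frequency cutoff set to one, the action is (Vojta *et al.*, 2009)

$$
S=\frac12\int_{-1}^{1}\frac{d\omega}{2\pi}\sum_{ij}\phi_i(-\omega)\cdot\big[(\gamma_i|\omega|+r_i)\delta_{ij}-J_{ij}\big]\phi_j(\omega). \tag{1}
$$

The multipliers $r_i$ enforce $\langle\phi_i^2\rangle=1$ for each component at each site.

The damping constant $\gamma_i\ge1$ measures the volume of droplet $i$. We take the variables $\mu_i=\pi\gamma_i$ to be independent and identically distributed, with the usual exponential tail

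$$
\mathrm{Prob}(\mu_i>x)=e^{-\alpha x+o(x)},\qquad x\to\infty. \tag{2}
$$

The couplings are symmetric, independent of the $\gamma_i$, and of the form

$$
J_{ij}=g\,\frac{\xi_{ij}}{|i-j|^{a}}\quad(i\neq j),\qquad |\xi_{ij}|\le1,\qquad a>d/2. \tag{3}
$$

For $a>d$ the $\xi_{ij}$ are arbitrary. For $a\le d$ we assume that the $\xi_{ij}$ of distinct pairs are independent with zero mean. The case $a=d$ is the standard model of RKKY interactions in a disordered metal (Jagannathan *et al.*, 1988).

Let $A=\gamma^{-1/2}(r-J)\gamma^{-1/2}$, where $\gamma$ and $r$ are diagonal matrices. The propagator of $\sqrt{\gamma_i}\,\phi_i$ is $G(\omega)=(A+|\omega|)^{-1}$, and the constraints become the sum rule

$$
\int_0^1 G_{ii}(\omega)\,d\omega=\big[\ln(1+A^{-1})\big]_{ii}=\mu_i . \tag{4}
$$

These equations have exactly one positive definite solution. They are the stationarity conditions, with respect to the $A_{ii}$, of the strictly concave function

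$$\int_0^1\mathrm{Tr}\ln(A+\omega)\,d\omega-\sum_i\mu_iA_{ii}$$

on the set $A\ge0$. This function tends to $-\infty$ at infinity. At a singular $A$ its derivative along the identity is $+\infty$, so the maximum is interior.

An isolated droplet relaxes at the rate $\Delta_i=1/(e^{\mu_i}-1)$, so $\mathrm{Prob}(\Delta_i<\epsilon)=\epsilon^{\alpha+o(1)}$. For the interacting system, Jensen's inequality applied to Eq. (4) gives

$$
A_{ii}\ge\Delta_i . \tag{5}
$$

The eigenvalues of $A$ are the relaxation rates of the interacting system. We write $n(\epsilon)$ for the disorder-averaged number per site of eigenvalues not exceeding $\epsilon$. The weight of the fluctuations slower than $\omega$ is $M_i(\omega)=\int_0^\omega G_{ii}(\omega')d\omega'$. Denoting the average over sites and disorder by an overbar,

$$
\overline{M}(\omega)=\int\ln\Big(1+\frac\omega\epsilon\Big)dn(\epsilon)=\int_0^\infty\frac{\omega\,n(\epsilon)}{\epsilon(\epsilon+\omega)}\,d\epsilon. \tag{6}
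$$

The frozen part of $\langle\phi_i^2\rangle$ is the Edwards-Anderson parameter

$$
q_{EA}=\lim_{\omega\to0}\ \limsup_{|V|\to\infty}\ \overline{M_i(\omega)/\mu_i}. \tag{7}
$$

### B. The mean field instability

In EDMFT each droplet is coupled to a bath determined by the average local susceptibility $\overline\chi(\omega)=\int dn(\epsilon)/(\epsilon+\omega)$. For $1<\alpha<2$ one has $\overline\chi(0)-\overline\chi(\omega)\sim\omega^{\alpha-1}$. The fluctuating moment of droplet $i$ is then at most

$$
\frac1\pi\int_0^1\frac{d\omega}{\gamma_i\omega+\mathrm{const}\times g^2\omega^{\alpha-1}} .
$$

This is less than one for large $\gamma_i$. The remainder must be static, so EDMFT gives $q_{EA}>0$ for every $g>0$.

### C. Typical and average dissipation

A heuristic estimate shows what may go wrong. Droplets slower than $\omega$ have density $\omega^\alpha$. The nearest one typically lies at distance $\omega^{-\alpha/d}$ and couples with strength $J\sim g\omega^{\alpha a/d}$. It contributes

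$$J^2/\omega\sim g^2\omega^{2\alpha a/d-1}$$

to the damping, which is negligible compared with $\omega$ if $\alpha a>d$. The much larger average, $\omega^{\alpha-1}$, comes from the rare event that such a droplet is a close neighbor.

This estimate does not settle the matter, since freezing could be nucleated by rare groups of droplets. The proof below controls all such groups.

## III. Phase diagram in finite dimensions

Let $a_*=\min(a,\,2a-d)$, so that $a_*=a$ whenever $a\ge d$.

**Theorem 1 (stability).** *Let $d\ge1$ and $\alpha>d/a_*$. For every $0<\alpha'<\alpha$ there are $g_0>0$ and $C<\infty$ such that, for $g\le g_0$ and uniformly in $V$,*

$$
\epsilon^{\alpha+o(1)}\le n(\epsilon)\le C\epsilon^{\alpha'}\qquad(\epsilon\to0). \tag{8}
$$

*Moreover, $q_{EA}=0$. For RKKY interactions, this holds for every $\alpha>1$.*

**Theorem 2 (freezing).** *Let $a>d$, $\xi_{ij}=1$ and $\alpha<d/a$. Then $q_{EA}>0$ for every $g>0$.*

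Consider the RKKY case with $1<\alpha'<\alpha<2$ and $g\le g_0$, where EDMFT predicts a glass. Equation (8) has three immediate consequences.

- *The average bath is sub-Ohmic.* Since $\overline\chi(0)-\overline\chi(\omega)=\int\omega\,dn(\epsilon)/[\epsilon(\epsilon+\omega)]$, this difference lies between $\omega^{\alpha-1+o(1)}$ and a constant times $\omega^{\alpha'-1}$. The premise of the mean field argument therefore holds, although its conclusion fails.

- *Equal-time correlations are square summable.* The average of $\sum_j\langle\phi_i\phi_j\rangle^2$ is at most $\pi^{-2}\int\ln^2(1+1/\epsilon)\,dn(\epsilon)$, which is bounded uniformly in $V$.

- *The average static spin-glass susceptibility is infinite.* Indeed $\int dn(\epsilon)/\epsilon^2=\infty$. This divergence is a Griffiths singularity of a paramagnet and does not signal order.

## IV. Stability of the Griffiths phase

We integrate out droplets scale by scale, in the spirit of Ma, Dasgupta, and Hu (1979) and of the multiscale analysis of Fröhlich and Spencer (1983). The decimation is applied to the exact solution $A$ of Eq. (4), and no term is discarded. The multipliers never have to be computed, because we use only $A>0$ and Eqs. (4) and (5).

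### A. Long-ranged couplings

#### 1. Choice of parameters

By increasing $\alpha'$ if necessary, we may assume $\alpha'a_*>d$. Set $u=d$ if $a>d$, and let $d/2<u<d$ otherwise. For $0<\theta<1$ define

$$
b=a-u(1-\theta),\qquad \kappa=b-d\theta .
$$

We choose $u$ and $\theta$ so that $\kappa>0$ and $\alpha'b>d$. For $a\ge d$ it suffices to take $\theta$ close to 1. For $a<d$ we take $\theta$ slightly below $(2a-d)/d$ and then $u$ close to $d/2$.

Next, fix $y<b$ with $\sigma\equiv\alpha'y>d$, and fix $s\in(\alpha',\alpha)$. Choose $\eta\in(0,1)$ so that

$$s>(1+\eta)\alpha',\qquad (2b+3)\eta<b-y .$$

For a large integer $\lambda$, introduce the scales

$$
L_n=\lambda^n,\qquad \omega_n=L_n^{-y},\qquad m_n=L_n^{\eta},\qquad \delta_n=\frac{m_n^{2b+3}L_n^{-b}}{\omega_n}. \tag{9}
$$

Both $\sum_{n\ge1}\delta_n$ and $\sum_{n\ge1}1/m_n$ tend to zero as $\lambda\to\infty$.

The remaining parameters will be fixed in this order: $\lambda$, then two thresholds $\mu_*$ and $\rho_0$, and finally $g_0$. Constants denoted by $c$ depend on none of these and may change from line to line.

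#### 2. A norm that retains cancellations

For $a\le d$ we cannot replace the couplings by their absolute values. We use instead off-diagonal operator bounds of a kind familiar in harmonic analysis (Jaffard, 1990; Auscher and Martell, 2007).

Let $t=2/(1+\theta)$ and $t'=2/(1-\theta)$. These are conjugate exponents with $1/t-1/t'=\theta$. Write $K_{XY}$ for the part of a matrix $K$ with rows in $X$ and columns in $Y$. Write $\|\cdot\|_{p\to q}$ for the operator norm from $\ell^p$ to $\ell^q$, and $\|\cdot\|$ for the case $p=q=2$. For $L\ge1$ define

$$
[K]_L=\max_{(p,q)}\ \max_{X,Y}\ \max\Big(1,\frac{\mathrm{dist}(X,Y)}{L}\Big)^{\kappa+d/p-d/q}\,\|K_{XY}\|_{p\to q}, \tag{10}
$$

where $(p,q)$ runs over $(t,t)$, $(t',t')$ and $(t,t')$. The exponent is $\kappa$ in the first two cases and $b$ in the third.

This norm is invariant under transposition. It does not increase under restriction, or under multiplication by a diagonal matrix with entries bounded by one. It also satisfies

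$$
\|K\|\le[K]_L,\qquad [K]_1\le L^b[K]_L,\qquad [KK']_L\le2^{b+1}[K]_L[K']_L. \tag{11}
$$

The first inequality is Riesz-Thorin interpolation, and the second follows from the definition. For the third, let $R=\mathrm{dist}(X,Y)$. Every intermediate site in $(KK')_{XY}$ is at distance at least $R/2$ from $Y$ or from $X$. For sites of the first kind, use the $p\to q$ bound on $K'$ and the $q\to q$ bound on $K$. For the remaining sites, use the $p\to p$ bound on $K'$ and the $p\to q$ bound on $K$.

#### 3. Rare regions without cancellations

Partition $V$ into dyadic cubes of side $\rho=1,2,4,\dots$. Two cubes of equal side are adjacent if they coincide or touch, possibly at a corner. A *block* is a pair $Q,Q'$ of non-adjacent cubes whose parents are adjacent. We need three elementary facts:

- Every pair of sites at distance at least 2 belongs to exactly one block.
- A block of side $\rho$ has $\mathrm{dist}(Q,Q')>\rho$ and fits inside a cube of side $4\rho$.
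- A cube belongs to at most $6^d$ blocks. Hence, for $p\le q$, a matrix made of blocks of one side has $p\to q$ norm at most $6^d$ times the largest block norm.

Call a block *bad* if $\rho\ge\rho_0$ and $\|J_{QQ'}\|>g\rho^{u-a}$. The sites of $Q\cup Q'$ are then also called bad. For $a>d$ there are no bad blocks.

By Eq. (3), the $1\to1$ and $\infty\to\infty$ norms of any block are at most $g\rho^{d-a}$, and its $1\to\infty$ norm is at most $g\rho^{-a}$. For a block with $\rho\ge\rho_0$ that is not bad, interpolation with the $2\to2$ norm gives

$$
\|J_{QQ'}\|_{t\to t},\ \|J_{QQ'}\|_{t'\to t'}\le g\rho^{-\kappa},\qquad \|J_{QQ'}\|_{t\to t'}\le g\rho^{-b}.
$$

Only blocks with $\rho>R/4$ connect sets at distance $R$, and the sums over $\rho$ are geometric. We can therefore write

$$
A=Z-K,\qquad [K]_1\le C(\rho_0)\,g, \tag{12}
$$

where $Z$ consists of the diagonal of $A$ and its entries in bad blocks.

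For $a\le d$, bad blocks are very rare. The norm $\|J_{QQ'}\|$ is at most twice the maximum of $f^TJ_{QQ'}f'$ over two $1/4$-nets of the unit sphere, each with at most $9^{\rho^d}$ points. By Hoeffding's inequality, a block is bad with probability at most

$$P_\rho=81^{\rho^d}\exp(-\rho^{2u}/8).$$

If all sites of a set $X$ are bad, the bad blocks meeting $X$ have total volume at least $|X|$. Distinct blocks are independent. By Markov's inequality, for any $v>0$ this event has probability at most

$$
\exp\Big[-|X|\Big(v-6^d\sum_{\rho\ge\rho_0}e^{2v\rho^d}P_\rho\Big)\Big].
$$

Since $2u>d$, this is at most $e^{-(v-1)|X|}$ once $\rho_0$ is large.

Let $S_1$ be the set of sites that are bad or have $\mu_i>\mu_*$. Summing over which sites of $X$ are bad, and writing $\mathbb E$ for the disorder average, we obtain

$$
\mathbb E\prod_{i\in X}e^{s\mu_i}\mathbf 1(i\in S_1)\le w^{|X|},\qquad
w=\mathbb E\big[e^{s\mu}\mathbf 1(\mu>\mu_*)\big]+e^{1-v}\,\mathbb E\,e^{s\mu}. \tag{13}
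$$

Because $s<\alpha$, we can make $w$ arbitrarily small by taking $\mu_*$ and $v$, and then $\rho_0$, large.

### B. Exact decimation

#### 1. Clusters and the decimation rule

We construct sets of surviving sites $V=S_0\supset S_1\supset S_2\supset\cdots$. Let $A^{(n)}$ be the Schur complement of $A$ on $S_n$, that is, the static kernel left after all other sites are integrated out.

At step $n\ge1$, call a lattice cube of side $\rho\ge L_n$ *crowded* if it contains more than $m_n(\rho/L_n)^d$ sites of $S_n$. The cube need not be dyadic. Link two sites of $S_n$ if they are within distance $L_n$ or lie in a common crowded cube. Links made at earlier steps are kept. The connected components are the *clusters* of step $n$. Letting heavy clusters reach farther is an idea also used in cumulative merging percolation (Ménard and Singh, 2016).

A cluster $\mathcal C$ is *large* if $|\mathcal C|>m_n$. It is *soft* if $A^{(n)}_{\mathcal{CC}}$ has an eigenvalue below $\omega_n$. Clusters that are large or soft survive and form $S_{n+1}$. The others are integrated out.

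For $n\ge0$, put $D_n=S_n\setminus S_{n+1}$ and $B_n=(A^{(n)}_{D_nD_n})^{-1}$.

Each bad block lies within one cluster of step 1. Indeed, its enclosing cube of side $4\rho$ contains at least $\rho^d$ sites of $S_1$. Provided that $\lambda^{d-\eta}>4^d$, this cube is crowded or has side below $L_1$. Thus $Z$ never connects different clusters. It is also diagonal on the rows belonging to $D_0$.

Define $K^{(n)}=Z_{S_nS_n}-A^{(n)}$. With $S=S_{n+1}$ and $D=D_n$, the Schur complement formula gives the exact recursion

$$
K^{(n+1)}=K^{(n)}_{SS}+K^{(n)}_{SD}B_nK^{(n)}_{DS}. \tag{14}
$$

We also need the polarization of the decimated sites. For a vector $f$ on $S_n$, let $\Phi_nf$ be its extension to $V$ that minimizes the quadratic form of $A$. Then $A^{(n)}=\Phi_n^TA\Phi_n$ and $\Phi_{n+1}f=\Phi_n(f\oplus B_nK^{(n)}_{DS}f)$. Consequently,

$$
\|\Phi_{n+1}\|^2\le\|\Phi_n\|^2\big(1+\|B_nK^{(n)}_{DS}\|^2\big). \tag{15}
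$$

#### 2. Bounds on the renormalized couplings

We now show that, for $\lambda$ large and $g$ small, in every sample and for all $n\ge1$,

$$
[K^{(n)}]_1\le2,\qquad \|\Phi_n\|^2\le1+\eta,\qquad \|B_n\|\le2/\omega_n. \tag{16}
$$

- *The initial step.*

On $D_0$, Eq. (5) gives $Z_{ii}\ge\Delta_*\equiv1/(e^{\mu_*}-1)$. By Eqs. (11) and (12), the Neumann series for $B_0$ converges for small $g$, with $[B_0]_1\le2/\Delta_*$. Reducing $g$ further, Eqs. (14) and (15) give $[K^{(1)}]_1\le1$ and $\|\Phi_1\|^2\le1+\eta/2$. This is the only place where $g$ must be small.

- *Couplings of a decimated cluster.*

Assume $[K^{(n)}]_1\le2$, and write $L=L_n$ and $m=m_n$. Let $X$ and $Y$ be disjoint unions of clusters, with $X\subset D_n$. We claim that

$$
[K^{(n)}_{XY}]_L\le c\,mL^{-b}. \tag{17}
$$

Since $\mathrm{dist}(X,Y)>L$, the $t\to t'$ part of this claim follows directly from Eq. (10).

For the other two parts, decompose $K^{(n)}_{XY}$ into blocks. A nonzero block of side $\rho$ lies in a cube of side $4\rho>L$ that contains a site of $D_n$. This cube cannot be crowded, since that site would then belong to a large cluster. The block therefore has at most $m(4\rho/L)^d$ nonzero rows and at most as many nonzero columns.

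Its $t\to t'$ norm is at most $2\rho^{-b}$. By Hölder's inequality, its $t\to t$ and $t'\to t'$ norms are at most

$$
2\rho^{-b}\big[m(4\rho/L)^d\big]^\theta\le c\,mL^{-b}(\rho/L)^{-\kappa}.
$$

For subsets of $X$ and $Y$ at distance $R$, summing over $\rho>R/4$ proves Eq. (17).

- *Inversion on the decimated sites.*

Write $A^{(n)}_{D_nD_n}=W-E$, where $W$ contains the entries within clusters and $E$ those between clusters. Assign each cluster of $D_n$ to $X$ or $Y$ independently, with equal probabilities. Then $E$ is four times the mean of $K^{(n)}_{XY}$. Hence $[E]_L\le c\,mL^{-b}$.

No cluster in $D_n$ is soft or large. Thus $W\ge\omega_n$, and the three $p\to q$ norms of $W^{-1}$ are at most $m/\omega_n$.

To bound the range of $W^{-1}$, consider a link made in such a cluster by a cube of side $\rho$ that was crowded at step $k\le n$. All sites of $S_k$ in that cube belong to the cluster, so $m_k(\rho/L_k)^d<m$. Every link therefore has length at most $mL$, and the cluster has diameter at most $m^2L$. It follows that

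$$[W^{-1}]_L\le m^{2b+1}/\omega_n .$$

In particular, $[W^{-1}]_L[E]_L\le c\delta_n$ and $\|E\|\le c\delta_n\omega_n$. For large $\lambda$, the Neumann series gives

$$[B_n]_L\le2m^{2b+1}/\omega_n,\qquad \|B_n\|\le2/\omega_n .$$

- *Closing the induction.*

Combining these bounds with Eqs. (11) and (17),

$$
\|B_nK^{(n)}_{DS}\|\le c\delta_n,\qquad
\big[K^{(n)}_{SD}B_nK^{(n)}_{DS}\big]_1\le c\,L^b(mL^{-b})^2\,\frac{m^{2b+1}}{\omega_n}=c\delta_n .
$$

Since $\sum_n\delta_n$ can be made arbitrarily small, Eqs. (14) and (15) yield Eq. (16) at every step.

#### 3. The induced dissipation is Ohmic

Let $A^{(n)}(\omega)$ be the Schur complement of $A+\omega$ on $S_n$. Its quadratic form at $f$ is the minimum of the form of $A+\omega$ over all extensions of $f$. Using $\Phi_nf$ as a trial extension, we find

$$
A^{(n)}(\omega)\le A^{(n)}+(1+\eta)\,\omega\qquad(\omega\ge0). \tag{18}
$$

At every scale, all decimated droplets together raise the damping of the survivors by at most a factor $1+\eta$.

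### C. Statistics of the surviving clusters

Suppose that $i\in S_{n+1}$, and let $\mathcal C$ be its cluster at step $n$. For each $k\le n$, $\mathcal C$ is a union of clusters that survived step $k$. Let $h_k$ be the number of these that were soft.

#### 1. Soft clusters use up the sum rule

Consider a soft cluster $\mathcal C'$ of step $k$. It supports a unit vector $f$ with $f^TA^{(k)}f<\omega_k$. The restriction of $G(\omega)$ to $S_k$ is the inverse of $A^{(k)}(\omega)$. The Cauchy-Schwarz inequality and Eq. (18) give

$$
\sum_{j\in\mathcal C'}G_{jj}(\omega)\ \ge\ f^TG(\omega)f\ \ge\ \frac1{f^TA^{(k)}(\omega)f}\ \ge\ \frac1{(1+\eta)(\omega_k+\omega)} .
$$

The integral of the last expression over $\omega_k<\omega<\omega_{k-1}$ is at least $(y\ln\lambda-\ln2)/(1+\eta)$. Since $s>(1+\eta)\alpha'$, this exceeds $(\sigma/s)\ln\lambda$ for large $\lambda$.

Clusters of the same step occupy different sites, and different steps use different frequency windows. The contributions therefore add in Eq. (4):

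$$
s\sum_{j\in\mathcal C}\mu_j\ \ge\ \sigma\ln\lambda\sum_{k=1}^n h_k . \tag{19}
$$

#### 2. Geometry of a surviving cluster

For any $k\ge1$, divide $\mathcal C$ into *pieces* by joining only sites within distance $L_k$. Let $\nu_k$ be the number of pieces. It depends on the set $\mathcal C$ alone. Each piece lies in one cluster of step $\min(k,n)$.

Suppose that a piece is not the whole of that cluster. It then contains an endpoint of a link longer than $L_k$, made at some step $j\le k$. That link came from a cube of side $\rho>L_k$ containing more than

$$m_j(\rho/L_j)^d\ge m_k(\rho/L_k)^d$$

sites of $\mathcal C$.

From all such cubes select a disjoint family greedily, largest first. The threefold enlargements of the selected cubes cover all the others. Each enlargement is covered by at most $(4\rho/L_k)^d$ cubes of side $L_k$, and each of these meets at most one piece. The number of pieces that are not whole clusters is therefore at most $4^d|\mathcal C|/m_k$.

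For $k\le n$, a piece that is a whole cluster is soft or large, and at most $|\mathcal C|/m_k$ are large. We conclude that

$$
\nu_k\le h_k+(4^d+1)\frac{|\mathcal C|}{m_k}\quad(k\le n),\qquad
\nu_k\le1+4^d\frac{|\mathcal C|}{m_k}\quad(k>n).
$$

Take $\lambda$ so large that $(4^d+1)\sum_{k\geq1}1/m_k\le1$. Then

$$
H(\mathcal C)\equiv\sum_{k\ge1}(\nu_k-1)\ \le\ \sum_{k=1}^n h_k-n+|\mathcal C| . \tag{20}
$$

This was the last condition on $\lambda$, which is now fixed.

#### 3. Sum over clusters

By Eqs. (19) and (20), survival of $i$ requires a set $\mathcal C\subset S_1$ containing $i$ for which

$$\prod_{j\in\mathcal C}e^{s\mu_j}\ge\lambda^{\sigma[H(\mathcal C)+n-|\mathcal C|]} .$$

This condition involves only the bare disorder. A union bound and Eq. (13) give

$$
\mathrm{Prob}(i\in S_{n+1})\le\lambda^{-\sigma n}\sum_{\mathcal C\ni i}\lambda^{-\sigma H(\mathcal C)}(\lambda^\sigma w)^{|\mathcal C|}. \tag{21}
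$$

A minimal spanning tree of $\mathcal C$ has exactly $\nu_k-1$ edges longer than $L_k$. If its edge lengths are $\ell_e$, then $H(\mathcal C)\ge\sum_e(\log_\lambda\ell_e-1)$. Hence

$$\lambda^{-\sigma H(\mathcal C)}\le\prod_e\lambda^\sigma\ell_e^{-\sigma}.$$

There are at most $4^l$ rooted plane trees with $l$ vertices. Summing over the displacement along an edge gives a factor

$$\zeta=\sum_{x\in\mathbb Z^d\setminus\{0\}}|x|^{-\sigma},$$

which is finite because $\sigma>d$. This is where the threshold on $\alpha$ enters.

The sum in Eq. (21) is thus at most $\sum_{l\ge1}(4\zeta\lambda^{2\sigma}w)^l$. We choose $\mu_*$ and $\rho_0$ so that $4\zeta\lambda^{2\sigma}w\le1/2$, and then choose $g_0$ as required by the initial step. The result is

$$
\mathrm{Prob}(i\in S_{n+1})\le\lambda^{-\sigma n}=\omega_n^{\alpha'} . \tag{22}
$$

### D. Distribution of relaxation rates

#### 1. Upper bound and absence of freezing

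Let $U=V\setminus S_{n+1}$. Repeated block inversion gives

$$
(A_{UU})^{-1}=\sum_{k=0}^n\Phi_kB_k\Phi_k^T,
$$

where $B_k$ is extended by zero outside $D_k$. By Eq. (16) and $\|B_0\|\le2/\Delta_*$, this matrix has norm at most $C/\omega_n$.

The min-max principle then shows that $A$ has at most $|S_{n+1}|$ eigenvalues below $\omega_n/C$. Since the $\omega_n$ form a geometric sequence, Eq. (22) gives the upper bound in Eq. (8).

Inserting this bound and $n(\epsilon)\le1$ into Eq. (6) shows that $\overline M(\omega)\to0$ as $\omega\to0$, uniformly in $V$. As $\mu_i\ge\pi$, we obtain $q_{EA}=0$.

#### 2. Persistence of the Griffiths singularity

Since $G_{ii}(\omega)\le1/\omega$, the sum rule implies, for any couplings,

$$
M_i(\omega)\ge\mu_i-\ln(1/\omega). \tag{23}
$$

By Eq. (2), $M_i(\omega)\ge1$ with probability at least $\omega^{\alpha+o(1)}$. Modes with $\epsilon>2\omega$ contribute less than $1/2$ to $M_i(\omega)=[\ln(1+\omega A^{-1})]_{ii}$. Therefore

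$$
\int_0^{2\omega}\ln\Big(1+\frac\omega\epsilon\Big)dn(\epsilon)\ge\omega^{\alpha+o(1)} .
$$

Fix $x>\alpha/\alpha'$. By the upper bound, the range $\epsilon<\omega^x$ contributes $O(\omega^{x\alpha'}\ln(1/\omega))$, which is negligible. In the remaining range the integrand is $O(\ln(1/\omega))$. Hence $n(2\omega)\ge\omega^{\alpha+o(1)}$, which completes the proof of Theorem 1.

## V. Freezing below the threshold

We now take $a>d$, $\xi_{ij}=1$ and any $g>0$.

### A. A pseudogap in the relaxation rates

Tile $V$ by dyadic cubes $Q$ of side $R$, with indicator vectors $1_Q$. Set $J_R=gR^{-a}$, and consider the matrix

$$
r-J+J_R\Big(\sum_Q1_Q1_Q^T-1\Big).
$$

It has the same diagonal as $r-J$, and its off-diagonal entries lie between $-J_{ij}$ and $0$. Its quadratic form at $f\ne0$ is thus at least that of $r-J$ at the vector $(|f_i|)$, which is positive.

Now let $f$ sum to zero on each cube and vanish wherever $\gamma_i>\Gamma$. Then

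$$
f^T(r-J)f>J_R\,f^Tf\ge(J_R/\Gamma)\,f^T\gamma f .
$$

Counting the linear conditions on $f$, the min-max principle gives

$$n(J_R/\Gamma)\le R^{-d}+\mathrm{Prob}(\gamma_i>\Gamma).$$

Take $\Gamma$ to be a large multiple of $\ln R$. For every $\alpha''<d/a$ we obtain

$$
\limsup_{|V|\to\infty}n(\epsilon)\le C\epsilon^{\alpha''}. \tag{24}
$$

### B. The frozen moment

Suppose that $\alpha<\alpha''<d/a$, and note that $\alpha''<1$. For $0<\omega'<\omega$,

$$
\overline M(\omega)-\overline M(\omega')=\int_0^\infty n(\epsilon)\Big[\frac1{\epsilon+\omega'}-\frac1{\epsilon+\omega}\Big]d\epsilon .
$$

The bracket is integrable and is at most $\omega/[\epsilon(\epsilon+\omega)]$. By Eq. (24), the upper limit of this difference as $|V|\to\infty$ is at most $C\omega^{\alpha''}$, with $C$ independent of $\omega'$.

On the other hand, Eq. (23) gives $\overline M(\omega)\ge\omega^{\alpha+o(1)}$. Fixing a sufficiently small $\omega$, we find that $\liminf_{|V|\to\infty}\overline M(\omega')$ stays above a positive constant as $\omega'\to0$.

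Finally, $M_i\le\mu_i$ and the Cauchy-Schwarz inequality give

$$\overline{M_i/\mu_i}\ \ge\ \overline{M}^{\,2}\big/\,\overline{\mu^2}.$$

Hence $q_{EA}>0$, which proves Theorem 2. Physically, the interaction leaves too few slow modes to exhaust the sum rule of the large droplets, and the excess becomes static.

## VI. Conclusions and open problems

We have shown that a Griffiths phase with continuous symmetry and Ohmic damping can persist to zero temperature in the presence of RKKY interactions. For $1<\alpha<2$ the average susceptibility is sub-Ohmic, but the damping that decimated droplets exert on the survivors remains Ohmic. Rare groups of slow droplets cannot overturn this, because each soft cluster uses up a fixed part of its sum rule at every scale it survives.

In the large-$N$ model, the weak-coupling instability at $\alpha=2$ therefore has no finite lower critical dimension. This is compatible with EDMFT at infinite coordination, since our $g_0$ depends on $d$. It also leaves room for a cluster glass at stronger coupling, or at fixed coupling as $\alpha$ approaches 1. We have not estimated $g_0$ for any material.

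Several questions remain open. (i) For random-sign RKKY couplings, Section II.C suggests freezing for $\alpha<1$. We have proved a matching converse only for unfrustrated couplings with $a>d$. (ii) For $d/2<a<d$, the same estimate suggests that our condition $\alpha>d/(2a-d)$ can be improved to $\alpha>d/a$. This would reach the mean field value 2 at $a=d/2$. (iii) Our proof uses the Gaussian structure of the $N=\infty$ theory. Extending it to $N=3$, or to the Kondo moments of the electronic Griffiths phase, requires a different treatment of the decimated clusters.
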